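\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\az{\A^\Z}
\newcommand\F{F_\ast}
\newcommand\V{\mathcal V}
\newcommand\E{\mathbb E}
\newcommand\bk{\mathfrak b}
\newcommand\fe{\mathfrak f}
\newcommand\rd{\operatorname{rd}}
\newcommand\Act{\mathrm{Act}}
\newcommand\eps{\varepsilon}
\newcommand\define\textbf

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Gibbs measures reached by reversible cellular automata]{Characterisation of the Gibbs measures reached by a reversible cellular automaton iterated on a random configuration}
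\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit measures of cellular automata are well understood when they forbid some word, or when auxiliary states are allowed. A limit with full support forces the automaton to be surjective, and this remaining case contains the equilibrium states of statistical mechanics. We settle it for one-dimensional Gibbs measures of finite range and convergence in Ces\`aro mean: conservation laws are the only obstruction. Given finitely many integer-valued local observables and an efficiently computable Markov measure, we construct a reversible cellular automaton on the same alphabet which conserves the observables and drives the measure, along times of density one, to the Gibbs measure with the same averages. Thus every such Hamiltonian has deterministic, reversible, energy-conserving dynamics that approach equilibrium from a prescribed initial state, with no heat bath.
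\end{abstract}

\maketitle

\section*{Introduction}

Draw a configuration from a simple measure $\mu$ and iterate a cellular automaton $F$ on it. Which measures can describe what is seen after a long time? Hellouin de Menibus and Sablik~\cite{HS} proved that computability is the only constraint on the limit if $F$ may use auxiliary states, and Delacourt and Hellouin de Menibus~\cite{DH} extended this to higher dimensions. On a fixed alphabet, the method of~\cite{HS} needs a word of limit probability zero in which to hide the computation. Limits with full support, which only surjective automata can reach, are left open there (Open question~2).

This is the case that matters in statistical mechanics. A reversible cellular automaton is a model of a closed system, and Gibbs measures have full support. Simulations of automata such as Q2R~\cite{V} show a biased random configuration relaxing to the Gibbs measure with the same energy. Kari and Taati~\cite{KT} single out the mathematical description of this approach to equilibrium as a difficult open problem; see also~\cite{T}. The rigorous results that we know of are mainly of two kinds:
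\begin{itemize}
\item \emph{randomisation}: many automata with an algebraic structure drive Bernoulli or Markov measures to the \emph{uniform} measure, usually along times of density one~\cite{M,L,FMMN,PY,HST};
\item \emph{obstructions}: a surjective automaton preserves entropy, and it leaves a Gibbs measure invariant only if it conserves its Hamiltonian~\cite{KT}. Recent work~\cite{HTS} asks how far these automata can change the frequencies of words.
\end{itemize}

We prove that approach to equilibrium can take place for every choice of conserved quantities. Section~\ref{sec:obs} derives from~\cite{KT} the conservation laws that a limit Gibbs measure imposes. Section~\ref{sec:con} contains the construction, and Section~\ref{sec:pb} its consequences. For an efficiently computable Markov measure $\mu$, the results are:
\begin{itemize}
\item for every finite family $H$ of integer-valued observables, a reversible automaton on the same alphabet that conserves $H$ and drives $\mu$ to the Gibbs measure with the same $H$-averages (Theorem~\ref{main});
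\item a characterisation of the Markov measures that are Ces\`aro limits of $\mu$ under some automaton, showing that reversible automata reach all of them (Corollary~\ref{char}).
\end{itemize}
The convergence holds along times of density one, as for addition modulo~2, and we do not obtain it along all times. The automaton depends on $\mu$, and nothing is claimed about natural rules such as Q2R.

Several ideas come from earlier work. Machines that emerge from the initial configuration and write samples of the target are the principle of~\cite{HS}. Recoding at a sequence of scales delimited by rare markers is due to Keane and Smorodinsky~\cite{KS}. We also use non-overlapping codes~\cite{G}, marker automorphisms~\cite{BLR}, the reversal of time at dead ends~\cite{KO}, and the reversible simulations of Bennett~\cite{B} and of Lange, McKenzie and Tapp~\cite{LMT}. The additional difficulty here is that the machines cannot disappear: they must end up with their own equilibrium frequencies.

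\section{Definitions}

\subsection{Cellular automata and measures}

Let $\A$ be a finite alphabet containing two letters $0$ and $1$, and let $\sigma$ be the shift on $\az$. A \define{cellular automaton} is a continuous map $F:\az\to\az$ commuting with $\sigma$. It is \define{reversible} if it is bijective. All measures are $\sigma$-invariant probability measures, $h(\mu)$ denotes entropy, and logarithms are in base~2.

As in~\cite{HS}, $\V'(F,\mu)$ is the set of weak$^\ast$ limit points of $\frac1T\sum_{t<T}\F^t\mu$. We say that $\F^t\mu\to\nu$ \define{in density} if the convergence holds along a set of times of density one. For ergodic $\nu$ this is equivalent to $\V'(F,\mu)=\{\nu\}$; see \cite[Proposition~1]{HST}, whose proof only uses that the limit is an extreme point.

A \define{Markov measure} always has finite order and full support. These are the Gibbs measures of finite-range interactions. Such a measure is \define{efficiently computable} if $k$ digits of its transition probabilities can be computed in space polynomial in $k$. Algebraic transition probabilities are an example.

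We use the Shannon--McMillan theorem, exponential large deviation bounds for Markov chains, and \define{quasi-independence}. The latter says that for events $U,U'$ on disjoint intervals, $\mu(U\cap U')/\mu(U)\mu(U')$ lies between two positive constants, and tends to $1$ uniformly as the gap between the intervals grows.

\subsection{Observables and equilibrium}

An \define{observable} is a function of finitely many coordinates. The automaton $F$ \define{conserves} an observable $H$ if $\F\pi(H)=\pi(H)$ for every measure $\pi$. It is enough to check this on periodic orbits.

Let $H=(H_1,\dots,H_d)$ be integer-valued observables and $\mu$ a Markov measure. Among the measures $\nu$ with $\nu(H)=\mu(H)$ there is a unique one of maximal entropy, the \define{equilibrium measure} $\nu_{H,\mu}$. It is the Gibbs measure of a linear combination of the $H_i$, hence a Markov measure~\cite{R}. In the rest of this section, $\nu=\nu_{H,\mu}$ and $h_*=h(\nu)$.

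\subsection{Charges of words}

Choose $r\ge2$ such that $H$ depends on $r+1$ consecutive letters and $\mu$ has order at most $r$. The \define{charge} $\chi(w)\in\Z^{1+d}$ of a word $w$ consists of its length and the sum of $H$ over the factors of length $r+1$ of $1^rw$. Put $e=(1,\mu(H))$. The \define{deviation} of a charge $\gamma$ of length $j$, or of a word with this charge, is $\|\gamma-je\|$.

A word $w$ is a \define{loop} if $1^rw$ ends with $1^r$; then $\chi(ww')=\chi(w)+\chi(w')$. The charges of loops generate a group $\Gamma=\Z\chi(1)\oplus\Gamma_0$, where $\Gamma_0$ consists of the elements of length zero.

A word of length $j$ and deviation $o(j)$ has $\nu$-probability $2^{-(h_*+o(1))j}$. The law of large numbers and the large deviation bound for $\nu$ therefore give the following.

\begin{fact}\label{count}
At least $2^{(h_*-o(1))j}$ words of length $j$ have deviation at most $j^{2/3}$ and no run of $\sqrt j/2$ zeros. For every observable $\varphi$ and $\delta>0$ there is $c>0$ such that, for large $j$, at most $2^{(h_*-c)j}$ words of length $j$ and deviation $o(j)$ have a $\varphi$-average at distance more than $\delta$ from $\nu(\varphi)$.
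\end{fact}

\begin{fact}\label{fill}
There are $\kappa>0$ and $j_1$ such that every $\gamma\in\Gamma$ of length $j\ge j_1$ and deviation at most $\kappa j$ is the charge of a loop with no run of $j_1$ zeros.
\end{fact}

\begin{proof}
Every loop is a product of first-return loops to $1^r$. By Kac's formula, $e$ is a combination of the charges of all first-return loops, with positive coefficients. So $e$ lies in the relative interior of the cone that they span, and hence of the cone spanned by a finite family of them which generates $\Gamma$.

For small $\kappa$, the charge $\gamma$ is a real combination of this family whose coefficients are all at least a fixed multiple of $j$. Round the coefficients, and write the remainder, a bounded element of $\Gamma$, as a bounded integer combination. For large $j$ all coefficients remain positive. Concatenate the corresponding loops, each of which ends with $1$.
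\end{proof}

\section{Conservation obstruction}\label{sec:obs}

Let $\nu$ be a Markov measure of order $r$, with potential $\psi_\nu(x)=\log\nu(x_0\mid x_{-r}\dots x_{-1})$. The values of $\psi_\nu$ generate a free abelian group of finite rank. So we can write $\psi_\nu=\sum_i\theta_iH_i$, where the reals $\theta_i$ are linearly independent over $\Q$ and the $H_i$ are integer-valued observables. We call the $H_i$ \define{components} of $\nu$.

\begin{proposition}[Conservation obstruction]\label{obs}
If $\nu\in\V'(F,\mu)$, then $F$ is surjective and conserves the components of $\nu$. In particular $\mu(H_i)=\nu(H_i)$ for every $i$.
\end{proposition}

\begin{proof}
Every Ces\`aro limit point is $\F$-invariant. Since $\nu$ has full support, $F$ is surjective. Kari and Taati~\cite{KT} prove that a surjective automaton leaving a Gibbs measure invariant conserves its Hamiltonian, so $F$ conserves $\psi_\nu$.

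The sums of the $H_i\circ F-H_i$ over a periodic orbit are integers, and their combination with coefficients $\theta_i$ vanishes. Hence they all vanish. Thus $\F^t\mu(H_i)$ is constant in $t$, and equals $\nu(H_i)$.
\end{proof}

\section{Construction of a reversible automaton approaching equilibrium}\label{sec:con}

\begin{theorem}[Approach to equilibrium]\label{main}
Let $H$ be a finite family of integer-valued observables on $\az$, and let $\mu$ be an efficiently computable Markov measure. There is a reversible cellular automaton $F:\az\to\az$ that conserves $H$ and satisfies $\F^t\mu\to\nu_{H,\mu}$ in density.
\end{theorem}

Write $\nu=\nu_{H,\mu}$ and $h_*=h(\nu)$. If $\mu=\nu$, take the identity. Otherwise $h(\mu)<h_*$, and we fix rationals $h$ and $\eps>0$ with $h(\mu)<h<h+4\eps<h_*$.

Three more constants are chosen in this order: a small rational $\eta>0$, a large integer $K$, and a large first level $n_0$. Constants written $C$ or hidden in $O(\cdot)$ may depend on these three, except in the expressions $O(\ell\log K)$ and $K^{O(\ell)}$.

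\subsection{Overview of the construction}

The initial configuration contains rare \emph{seeds} of machines of every level $n\geq n_0$. A machine eats the $R_n$ letters on its right and stores them in compressed form; there is room because $h(\mu)<h_*$. It then releases other letters with the same energy, in which words have their equilibrium frequencies, and sleeps for much longer than it has worked. Finally it undoes its work and starts again. The range $R_n$ is tuned so that level $n$ covers a proportion of order $1/n$ of the line. Machines of the same level seldom meet, yet together the high levels cover almost everything.

Full support creates two problems. First, the output of a machine has to contain smaller machines in all possible states, and they run as soon as they are written. So a machine touches the letters on its right only at times that are congruent modulo the periods of all small systems, as with a stroboscope. Second, every kind of malformed machine occurs somewhere, and none can be erased. We confine them using a normal form called the skeleton.

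\subsection{Tokens and fuel}

Let $g=\lceil\sqrt K\rceil$. A \define{marked word} is a loop in which $0^g$ occurs only once, and which either has length $K$ and prefix $0^g10$, or has length $K+1$ and prefix $0^g11$. Two distinct occurrences of marked words never overlap, since marked words end with $1$.

\begin{fact}\label{marked}
There is $\kappa'>0$ such that, for large $K$, every $\gamma\in\Gamma$ of length $K$ or $K+1$ and deviation at most $\kappa'K$ is the charge of at least $2^{(h+3\eps)K}$ marked words.
\end{fact}

\begin{proof}
Take $\zeta>0$ with $(1-\zeta)h_*>h+3\eps$, and put $\kappa'=\kappa\zeta/2$. After the prefix, write any of the words of length $\lfloor(1-\zeta)K\rfloor$ given by Fact~\ref{count}, then $1^r$. Complete it by a loop from Fact~\ref{fill} to obtain the charge $\gamma$.
\end{proof}

Consider the loops of length $K$ that avoid $0^g$, have $\mu$-probability at least $2^{-hK}$, and have deviation at most $K^{2/3}$. Their total probability is bounded below. Let $c_0$ be the most probable of their charges, and call those with charge $c_0$ the \define{fuel words}. There are at most $2^{hK}$ of them. The probability $\lambda$ that $1^r$ is followed by a fuel word satisfies $K^{-d-1}\le\lambda<1$.

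We now choose distinct marked words, the \define{tokens}, to play the following roles.
\begin{description}
\item[Cells] A cell is either \emph{left} or \emph{right}. It has a \emph{store} of $\lfloor(h+2\eps)K\rfloor$ bits, a \emph{memory} track and a \emph{scratch} track of $C_1\log K$ bits each, and a few flags. The constant $C_1$ will not depend on $K$. A cell also has a \emph{battery} $b\in\Gamma_0$, whose coordinates in a fixed basis are bounded by $\kappa''K$. Its charge is $c_0+b$. Here $\kappa''$ is a small multiple of $\kappa'$.
\item[Markers] There are three end markers $\langle$, $\rangle$, $\rangle_0$, an \emph{opening} token, two signs and two binary digits, all with charge $c_0$.
\item[Load tokens] There is one token with charge $c_0+\chi(1)$, and one with each charge $c_0\pm\gamma$ for $\gamma$ in the basis of $\Gamma_0$.
\end{description}
Fact~\ref{marked} provides enough marked words. The probability $\beta$ that $1^r$ is followed by a token is exponentially small in $g$, so we may assume $\beta\le\lambda^6$.

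Every word or configuration splits uniquely into \define{items}: occurrences of tokens, and the remaining \define{free} letters. A \define{breaker} is an occurrence of $\bk=(01)^{K+1}$. Tokens begin with $00$, while tokens and fuel words end with $11$. Hence no token overlaps a breaker, and no fuel word ends inside one.

\subsection{Scales and recoding of blocks}\label{sec:blocks}

Put $\rho_j=n_0$ for $j<n_0$. For $n\ge n_0$ define the \define{fence} $\fe_n=(01)^{\rho_{n-1}+K+1}1^r$ and the scales
\[D_n=2^{2^{\rho_{n-1}}},\qquad L_n=2^{D_n},\qquad m_n=2^{2^{L_n}},\qquad \ell_n=\bigl(|\A|^{m_n}\bigr)!\,.\]
Let $R_n$ be a power of two with $\frac1{8n}\le R_n\lambda^{2\ell_n}\le\frac1n$, and let $\rho_n=R_n+K+1+\rho_{n-1}$. Efficient computability of $\mu$ lets us compute such an $R_n$ in space $O(\ell_n\log K)$. We drop the index $n$ when it is clear. For large $n$, a word of length $D_n$ contains $\fe_n$ with probability at least $1-2^{-\rho_{n-1}}$.

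A \define{block} is a word of length $m$. Its \define{centre} is what remains after removing two \define{margins} of length $L$. In the definitions below, deviations are computed from a rational approximation of $e$ within $n^{-2}$.

\begin{definition}
A centre is \define{nice} if:
\begin{itemize}
\item it has a breaker in its first $L$ letters and in its last $L$ letters;
\item its deviation is at most $m/n$;
\item when it is cut into words of length $L$, all but a proportion $\eta$ of them belong to some set of at most $2^{(h+\eps/2)L}$ words.
\end{itemize}
\end{definition}

There are at most $2^{|\A|^L}=2^{o(m)}$ such sets. So for small $\eta$ there are at most $2^{(h+\eps)m}$ nice centres.

Among the words $y\fe_n$ with $|y|=L$ and deviation at most $L/n$, let $S$ be the first largest family with a common charge. Its elements are the \define{units}. By Fact~\ref{count}, $|S|\ge2^{(h_*-o(1))L}$. Let
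\[J=\left\lfloor\frac{(1-1/\lfloor\sqrt n\rfloor)\,m}{|S|\,(L+|\fe_n|)}\right\rfloor .\]

Consider the centres that have a breaker in their first and in their last $L$ letters. Two of them are in the same \define{fibre} if they have the same charge, the same prefix $P$ up to the end of the first breaker, and the same suffix $P'$ from the start of the last breaker. A \define{code centre} is one of the form
\[P\ \fe_n\ X\ U_1\cdots U_J\ P',\]
where $X$ is a loop avoiding $0^g$ and each $U_i$ lists all the units once, in some order.

\begin{fact}\label{enough}
For large $n$, a fibre containing a nice centre contains at least $2^{(h+\eps)m+1}$ code centres.
\end{fact}

\begin{proof}
Let $z$ be the nice centre. For any choice of the $U_i$, the loop $X$ must have charge $\chi(z1^r)-\chi(P\fe_nU_1\cdots U_JP'1^r)\in\Gamma$. This charge has length $(1+o(1))m/\sqrt n$ and deviation $O(m/n)$, so Fact~\ref{fill} applies. There are $(|S|!)^J\ge2^{(h_*-o(1))m}$ choices.
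\end{proof}

In each such fibre, exchange the $k$-th nice centre with the $k$-th code centre that is not nice, in lexicographic order. Leave all other centres, and the margins, unchanged. This defines an involution $\pi_n$ of blocks. It conserves $H$ in every context, and only changes letters lying between two breakers of the centre. We apply $\pi_n$ to a long word by cutting it into blocks from the left, leaving an incomplete last block as it is.

\subsection{Machines}

\subsubsection{Heads, bodies and steps}

A machine has finitely many states. Each state $q$ has a \define{load} in $\Gamma$, of non-negative length. A \define{head} in state $q$ is a word made of the opening token, a sign, and $N$ digits and load tokens. These spell $q$ and have total charge $Nc_0+\mathrm{load}(q)$. Only $N$ depends on the number of states; the set of tokens does not.

The \define{body} of a head consists of:
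\begin{itemize}
\item the head, and the maximal run of left cells and markers $\langle$ before it;
\item the maximal run of right cells after it;
\item then either $\rangle$, or $\rangle_0$ followed by the maximal run of fuel words and by $\rangle$, as far as these are present.
\end{itemize}
Distinct heads have disjoint bodies, and no body meets a breaker.

The machine is given by local \define{steps}, which are deterministic both forwards and backwards. An \define{internal step} rewrites a bounded window of the body around the head, and preserves its charge. In an \define{exchange}, a head $Q$ next to $\rangle$ \define{eats} the following item $\iota$, or conversely \define{releases} it:
\[Q\,\rangle\,\iota\ \longleftrightarrow\ Q'\,\rangle .\]
Let $z$ be the $r$ letters after $\iota$. The load of $Q'$ exceeds that of $Q$ by
\[\Delta(\iota,z)=\chi(\iota z1^r)-\chi(z1^r),\]
so length and $H$ are conserved. The state of $Q'$ records $\iota$ and $z$. If $Q$ had recorded an earlier context, that context must be the beginning of $\iota z$; it can thus be forgotten reversibly. The increments add up, so that eating a word $v$ followed by $z$ brings in the charge $\Delta(v,z)$.

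\subsubsection{The program}

A working body of level $n$ has, between $\langle$ and $\rangle$, a \define{core} of $\ell=\ell_n$ cells followed by a \define{bulk}. The store of each core cell holds a fuel word, which never changes, and $\lfloor\eps K\rfloor$ bits of a counter. The \define{tape} means the contents of the cells, except the scratch track, together with a finite register in the head.

A tape represents a value of the counter, a \define{phase} in $\{1,2,3,4\}$, the word $v$ of items currently eaten and, if $v$ is not empty, its context $z$. The \define{stored word} is $v$ in phases 1 and 4, and $\pi_n(v)$ in phases 2 and 3. We require that:
\begin{itemize}
\item $v$ is split into items as a word of letters would be, and $v$ without its last item is shorter than $R_n$;
\item for every $k$, at most $\eta k$ of the first $k$ complete blocks of the stored word have a centre that is not nice.
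\end{itemize}

The bulk has $\lfloor|v|/K\rfloor+1$ cells, whose stores list the complete blocks of the stored word. A nice centre is given by its rank, and everything else verbatim, with one bit per block to tell the two cases apart. The incomplete block is kept on the memory track of the core.

Subtract $\lfloor|v|/K\rfloor c_0$ from $\Delta(v,z)$. The part of the result in $\Z\chi(1)$ is kept in the load. The part in $\Gamma_0$ fills the batteries from the left, one coordinate at a time. All this fits when $\eta$ is small and $K,n_0$ are large. Indeed, the list takes at most $(h+3\eps/2)|v|$ bits, and the charge in the batteries is at most a constant independent of $K$ times $(\eta+K^{-1/3}+1/n)|v|+m$.

The machine goes through the following tapes.
\begin{enumerate}
\item[0.] \emph{Delay.} With $v$ empty, the counter runs from $0$ to $R_n^3$.
\item[1.] It eats until $|v|\ge R_n$. It then \define{switches} from phase 1 with word $v$ to phase 2 with word $\pi_n(v)$. The stored word does not change.
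\item[2.] It releases all its items. It then \define{sleeps}: the counter runs up to its maximum.
\item[3.] It eats until $|v|\ge R_n$, and switches to phase 4 with word $\pi_n(v)$.
\item[4.] It releases all its items, and stops.
\end{enumerate}
Eating $\iota$ leads to a \emph{pending} tape, in which $\iota$ is still held by the head. If $v\iota$ meets the two requirements, the next tape is the one representing $v\iota$. Otherwise the machine is stuck. Releasing is the same process read backwards. All the tapes just described are called \define{legal}, except the stuck pending ones.

\subsubsection{Implementation}

\emph{Elementary changes.} Apart from exchanges, consecutive tapes differ by a patch that has a description of $O(\ell\log K)$ bits and affects a bounded number of batteries. Between them we insert the tapes obtained by writing this description bit by bit on the memory track, applying it cell by cell, and erasing it bit by bit. The register records which of these stages is under way, and the load holds the charge in transit. These tapes are also legal. Consecutive tapes now differ only in the register and in one cell, possibly a blank cell appended on the right.

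With read-only access to a tape, space $O(\ell\log K)$ suffices to decide whether it is legal and to find the next and previous changes. Positions and total charges take $O(\ell\log K)$ bits, the counter is read in place, and all computations on single blocks take space $o(\ell)$. This fixes $C_1$.

\emph{Reversibility.} Let $M_+$ and $M_-$ be Turing machines computing the next and the previous change. They write only on the scratch track of the core, use one pebble, and never re-enter their start states. They first check, without writing, that the scratch track is blank and that no pebble is lying on the tape, and they halt if this fails. When the change exists, they end on the cell concerned, with blank scratch and with the change recorded in their state.

The configurations leading to a given halting configuration form a tree, which contains at most one start configuration. Join the halting configuration of $M_+$ for a change to that of $M_-$ for the inverse change, by an edge that performs the change. For consecutive legal tapes $s,s'$, we get a tree whose only start configurations are that of $M_+$ on $s$ and that of $M_-$ on $s'$. It has $K^{O(\ell)}$ vertices.

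Walking around a tree of configurations is a local process, deterministic in both directions~\cite{LMT}. Our machine walks from a start configuration of $M_+$ until it reaches a start configuration again. If this is one of $M_-$, it proceeds to its next change or exchange, as the register dictates. Otherwise it is stuck. Thus it passes from one start configuration to another only between consecutive legal tapes.

\emph{Slowing down.} The head simulates this reversible machine, whose position is marked by a cursor on a cell or on $\rangle$. The head makes \emph{laps}: from the cursor to $\rangle$, then to $\langle$, and back to the cursor. The duration of a lap depends only on the number of cells.

One core cell carries a \emph{pendulum}. The head advances it once per lap, and it travels to and fro in the core with period $2\ell$. At $\langle$, the head toggles a flag if the pendulum is in the first cell, which happens in two consecutive laps. If the flag is up, the last step of the lap also performs one simulated step. Simulated steps are therefore separated by $2\ell$ laps of equal duration. Exchanges take place with the cursor on $\rangle$.

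Each cell has arrows pointing to the cursor and to the pendulum. Being well formed (markers, core, bulk, one cursor, one pendulum) is then a condition on adjacent items, and the head has no step across a violation.

\emph{Birth.} A \define{seed} of level $n$ is a word
\[\langle\ Q_0\ \rangle_0\ f_1\cdots f_{2\ell_n}\ \rangle ,\]
where $Q_0$ is a head in the initial state with sign $+$ and the $f_i$ are fuel words. During \define{birth} the head also makes laps. In each one it turns the next two fuel words into core cells storing them, moves $\rangle_0$ past these, and moves $\langle$ past the leftmost cell, which is left behind. When $\rangle_0$ is followed by $\rangle$, it becomes the first bulk cell. The head then starts working, in a state reserved for the initial tape. The cells left behind separate the working body from the place where the seed began.

\begin{proposition}\label{machine}
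Every body $y$, well formed or not, can be given a \define{level} ($0$ or at least $n_0$) and a \define{content} $v(y)$, a word of items shorter than $y$, with the following properties.
\begin{enumerate}
\item[(i)] Internal steps preserve the interval occupied by $y$ and its level. They preserve its content, except for switches of level $n$, which replace $v$ by $\pi_n(v)$. Eating $\iota$ preserves the level and appends $\iota$ to the content.
\item[(ii)] At level $0$ the content is at most one item, and there is no switch. At level $n$ we have $|v(y)|\le R_n+K$ and $|y|-|v(y)|\ge K\ell_n$.
\item[(iii)] A body with non-empty content consists of tokens only.
\item[(iv)] After the birth of a body of level $n$, the first exchange comes after more than $R_n^3$ steps, and the numbers of steps between exchanges are multiples of $\ell_n$. If the program is run to its end, the sleep takes a proportion $1-o(1)$ of it, and lasts at least $2^{\eps K\ell_n/2}$ steps.
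\end{enumerate}
\end{proposition}

\begin{proof}
A maximal path of internal steps has at most two ends at which an exchange is possible. Call such an end legal if the body is well formed there, with blank scratch and a legal tape.

If a path has two exchange ends, the head makes full laps and passes between start configurations. So both ends are legal, and they represent the same word unless the path contains a switch. On every path with a legal end, we use the level and the word given by that end ($v\iota$ for a pending tape), changing the word at the switch.

Suppose that a path has an illegal end where $\iota$ can be released. This is its only exchange end. The release leads either to a path with a legal end, or to a path whose only exchange end is an illegal eating end. In the second case we give the latter path level $0$ and empty content. In both cases the original path receives the level of the latter, and its content followed by $\iota$. All remaining paths get level $0$ and empty content.

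This proves (i) and (ii). A path that contains birth steps has empty content, because work starts in the state reserved for the initial tape. This gives (iii). For (iv), the program apart from the sleep takes $K^{O(\ell)}$ steps, while the sleep takes at least $2^{\lfloor\eps K\rfloor\ell}-R_n^3$ steps, and $K$ is large.
\end{proof}

\subsection{The cellular automaton}

For each forward step $V\to V'$, pair the window $V$ with sign $+$ and the window $V'$ with sign $-$. We define three maps, each of which replaces simultaneously all windows of one kind by their partners.
\begin{itemize}
\item $\alpha_1$ handles exchanges of items other than the opening token. Its windows begin with the head.
\item $\alpha_2$ handles exchanges of the opening token. Its windows also include the cell before the head, which is left unchanged.
\item $\alpha_3$ handles internal steps.
\end{itemize}
A release is not performed if the released letter would create a token with the letters after it. No other step can create an unintended token. Let $\tau$ change the sign of every head, and put
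\[F=\tau\circ\alpha_3\circ\alpha_2\circ\alpha_1 .\]

\begin{fact}
The map $F$ is a reversible cellular automaton that conserves $H$.
\end{fact}

\begin{proof}
In any configuration, the windows of one $\alpha_i$ are pairwise disjoint. For $\alpha_3$ they lie in distinct bodies. A window of $\alpha_1$ begins with the opening token, and the item it eats is not this token. A window of $\alpha_2$ begins with a cell, whereas the opening token it eats is preceded by $\rangle$.

All windows begin with a token, hence with $0^g$. So the other replacements alter neither the $r$ letters following a window nor the run of free letters following it. After $\alpha_i$ we therefore find the partners of the same windows, still eligible. We find no new window, since it would be disjoint from these and would have been present before. Thus each $\alpha_i$ is a local involution, as is $\tau$. Every replacement conserves $H$.
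\end{proof}

Exchanges by other heads do not alter the item that follows a marker $\rangle$. Consequently a head whose body is not being eaten makes one step per iteration of $F$, and reverses its direction when no step is possible. We use the word \define{move} for a step in either direction, or for a change of sign.

\subsection{Correctness of the construction}

\subsubsection{The skeleton}

Let $w$ be a finite word of items, and let $y$ be the body of its first head. Replace $y$ by an inert symbol of length $|y|-|v(y)|$, labelled with the level of $y$, followed by $v(y)$. Continue with the first head to the right of this symbol, which may lie in $v(y)$.

The result is the \define{skeleton} of $w$, and the inert symbols are its \define{roots}. It is computed separately between breakers, so it is also defined for $\mu$-almost every configuration. If a root of level $j$ ends at $p$, its \define{domain} is the union of the root and $(p,p+\rho_j]$. For $j\ge n_0$ its \define{territory} is $(p,p+R_j]$, and we cut the line into blocks starting from $p+1$.

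\begin{proposition}[Confinement]\label{confine}
Every body lies in the domain of its root. A move changes the skeleton only if it is a switch. A switch of level $n$ changes it only inside the centres of blocks in the content of the switching head. The roots that it creates or removes have level less than $n$, and their domains lie in that of the switching head.
\end{proposition}

\begin{proof}
The first statement follows from Proposition~\ref{machine}(ii).

Let a move be made by a head $Q$. The heads to its left, and those coming out of their contents, are treated before $Q$. Their bodies are disjoint from the window of the move, and their extent does not depend on it. So treating them commutes with the move, and we may assume that $Q$ is the first head. By Proposition~\ref{machine}(i), treating $Q$ then gives the same word before and after the move, unless it is a switch.

For a switch, the two words differ only on intervals that are shorter than $m_n$ and lie between two breakers in a centre. The same is true of their skeletons. A root in such an interval is shorter than $K\ell_n$, so it has level less than $n$. Its domain ends at most $R_n+K+\rho_{n-1}$ letters after the root of $Q$.
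\end{proof}

In particular, the union of the domains of level at most $n$ is invariant under the moves of heads of level at most $n$. Nothing outside all the domains is ever modified. If a head has empty content throughout some period, then during that period we may replace its domain by its root in these statements.

\subsubsection{Closed words and the stroboscope}

A word is \define{closed} if it ends with $\bk1^r$, and no body meets this ending in any word obtained from it by moves. A suffix of a closed word that starts at an item and contains the ending is closed.

A word shorter than $\ell_n$ that ends with $\fe_n$ is closed. Indeed, its roots have level less than $n$ and lie before the fence, so their domains do not reach the ending. We call the right end of an occurrence of $\fe_n$ an \define{$n$-cut}.

Suppose that a closed word follows a free letter or $\rangle$, and that no body enters it from the left. It then evolves independently of its surroundings. By reversibility, $F$ permutes the closed words of each length. So the period of a closed word of length at most $m_n$ divides $\ell_n$.

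\begin{proposition}[Stroboscope]\label{strobe}
There is a permutation $\rd$ of the closed words of length at most $m_n$ with the following properties. It preserves length and charge, and respects concatenation of closed words. Suppose that a head makes all its exchanges during iterations congruent to $t_0$ modulo $\ell_n$.
\begin{itemize}
\item If the head eats a closed word that was in state $w$ at the beginning of these iterations, then it reads $\rd(w)$.
\item If it releases $\rd(w)$, then it leaves a word that is in state $w$ at the beginning of these iterations.
\end{itemize}
\end{proposition}

\begin{proof}
The first item is eaten during $\alpha_1$ or $\alpha_2$, according to the item. It belongs to no other window of that involution, so eating it commutes with what the involution does to the rest. The remaining word is closed, or is a part of the motionless ending. Hence it returns to the same state every $\ell_n$ iterations. By induction, the word read depends only on $w$. It is obtained from $w$ by moves, so it is closed and has the same charge.

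An item is released by the same involution that eats it, and at the same point of the period of the remaining word. Each release therefore undoes the corresponding act of eating. This proves the second property, and shows that $\rd$ is injective, hence a permutation. Concatenated closed words do not interact.
\end{proof}

\subsubsection{Density of machines}

Consider a root of level $n$ in the skeleton of $x$, and the body $y$ that it replaced. If $y$ is being born, let $i$ be the number of its remaining fuel words that are letters of $x$, that is, that did not come out of the content of another head. Otherwise put $i=0$. The root is \define{proper} if $i\ge2\ell-\sqrt\ell$.

\begin{fact}\label{density}
A root of level $n$ ends at a given position with probability at most $C\lambda^{2\ell}$. An improper one does so with probability at most $C\lambda^{2\ell+\sqrt\ell}$. Two distinct roots of level $n$ end at given positions with probability at most $C\lambda^{4\ell}$.
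\end{fact}

\begin{proof}
By Proposition~\ref{machine}(iii), every position that comes out of a content is covered by tokens in $x$. If $y$ is being born and has $s$ core cells and $i'\ge i$ fuel words left, then $s+i'/2=\ell+O(1)$.

So in all cases $x$ shows a \emph{witness} inside the root. It consists of at least $(2\ell-i)/3-O(1)$ consecutive tokens, then $O(1)$ letters, then $i$ fuel words ending $O(1)$ letters before the end of the root. Tokens and fuel words end with $1^r$, so a witness has probability at most
\[C\beta^{(2\ell-i)/3}\lambda^i\le C\lambda^{4\ell-i}.\]
Sum over $i\le2\ell+O(1)$, or over $i<2\ell-\sqrt\ell$. Distinct roots have disjoint witnesses, and quasi-independence applies to these.
\end{proof}

Choose a constant $C_2$ such that seeds and witnesses of level $n$ are shorter than $2K\ell+C_2$. A root ending at $p$ is \define{guarded} if $\fe_n$ occurs in the $D$ letters before $p-2K\ell-C_2$.

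Let $\Act_p$ be the event that a proper guarded root of level $n$ ends at $p$, and that its head completes its birth at some time when the word from this fence to $p$ evolves in isolation. We then call the root \define{active}. This event depends only on the coordinates in $[p-3K\ell,p]$.

\begin{proposition}\label{active}
For large $n$, the number $a_n=R_n\,\mu(\Act_0)$ lies between $1/(Cn)$ and $C/n$.
\end{proposition}

\begin{proof}
The upper bound follows from Fact~\ref{density}. For the lower bound fix a large $j_0$. With probability at least $\lambda^{2\ell}/C$, a seed of level $n$ preceded by $\fe_{j_0}$ ends at $0$.

Condition on this. The root is guarded with probability $1-o(1)$. By the witness bound, the probability that for some $j\in[j_0,n)$ an improper root of level $j$ ends less than $\rho_j$ letters before the seed is at most
\[C\sum_{j\ge j_0}\rho_j\lambda^{2\ell_j+\sqrt{\ell_j}}<\tfrac12 .\]
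Assume that the root is guarded and that there is no such improper root. We show that the birth is undisturbed.

Domains of level less than $j_0$ do not reach the seed. So every root whose domain reaches it is proper. By Proposition~\ref{confine}, the switches of heads whose domains do not reach the seed leave these roots unchanged. A head makes at most three steps per iteration, so a proper root of level $j$ eats nothing before time $R_j^3/3$.

Hence no other body touches the seed before time $R_{j_0}^3/3$. For $j_0<j\le n$, none advances more than $\rho_{j-1}$ letters into it before time $R_j^3/3$. None ever advances more than $\rho_{n-1}$ letters.

On the other hand, $s$ laps of birth take $O(s^2)$ steps and move $\langle$ by $s$ cells. At time $R_{j-1}^3/3$ this marker has thus advanced by more than $\rho_{j-1}$, provided that $j_0$ is large. Forward steps use nothing to the left of $\langle$, so the birth is completed.
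\end{proof}

\subsubsection{The life of a machine}

Call a word $y$ of length $L$ \emph{typical} if $\mu([y])\ge2^{-hL}$ and $\fe_n$ occurs in its first $D$ letters and in its last $D$ letters. Cut a block of the initial configuration into words of length $L$. The block is \define{regular} if the first two, the last two, and all but a proportion $\eta/2$ of these words are typical, and if its deviation is at most $m/(2n)$.

A block is irregular with some probability $\vartheta_n^2\to0$. A root has a \define{good} territory if, for every $k$, at most $\vartheta_nk$ of the first $k$ blocks after it are irregular. By the maximal ergodic inequality, the letters after a given position fail this condition with probability at most $\vartheta_n$.

From now on, fix an observable $\varphi$ with $|\varphi|\le1$.

\begin{proposition}\label{life}
Consider a closed word containing an active root of level $n$ with a good territory. Suppose that no other domain of level at least $n$ meets its guarding fence or its domain. Then the average of $\varphi$ over the territory and over the orbit of the word is $\nu(\varphi)+o(1)$, uniformly as $n\to\infty$.
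\end{proposition}

\begin{proof}
\emph{The machine is working most of the time.} Other heads can come only from the left. They have level less than $n$, and reach at most $\rho_{n-1}$ letters into the root. Since the root is proper, they never touch the working body.

During birth, the interval from the guarding fence to the end of the root evolves autonomously. It has $2^{O(\sqrt\ell)}$ possible states: all but its first $O(\sqrt\ell)$ letters are determined by the progress of the birth, which takes $O(\ell^2)$ values. The orbit is periodic and the root is active, so every stay in birth ends. No state is repeated during a stay, so each lasts at most $2^{O(\sqrt\ell)}$ iterations.

We show below that the machine is never stuck before the end of its program. Between two stays in birth it therefore runs the program forwards and then backwards. Call each of these runs a \emph{cycle}. A backward cycle is like a forward one, with phases $4,3,2,1$ in place of $1,2,3,4$. By Proposition~\ref{machine}(iv), the machine sleeps for a proportion $1-o(1)$ of the time, and the exchanges of one cycle take place at congruent times modulo $\ell$.

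\emph{Regular blocks are isolated.} In a regular block, let $a$ and $b$ be $n$-cuts whose fences lie in its first and in its last $D$ letters. Initially, no domain of level less than $n$ meets the ending $\bk1^r$ of either fence. Moves of level less than $n$ preserve this. So do the switches of our machine: they create roots only in centres, whose domains end at least $L-\rho_{n-1}$ letters before the end of their block.

Thus the word on $(a,b]$ is affected only by its own moves and by our machine, whatever happens in the other blocks. It contains the centre.

\emph{One cycle.} Suppose that at the start of a cycle each of these words is in the state it would have had without the machine. By Proposition~\ref{strobe}, what the machine reads between two $n$-cuts of a regular block is a function of the initial letters there. This function is the same throughout the cycle, and it preserves charge.

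So what is read in place of a typical word is determined by that word, except for its first and last $D$ letters. It belongs to a set of at most $2^{hL}|\A|^{2D}$ words. The endings of the fences are read unchanged, and the charge of the centre changes by $O(D)$. The centre that is read is therefore nice. As the territory is good, phase 1 is completed.

In phase 2 the machine releases, in each regular block, a code centre $P\fe_nXU_1\cdots U_JP'$. No release is blocked. Indeed, the $r$ letters and the run of free letters that follow $\rangle$ do not change between exchanges, and $\pi_n$ does not alter the end of the eaten word.

The word released on $(a,b]$ is a concatenation of the following pieces:
\begin{itemize}
\item a word ending with $\fe_n$, which is closed;
\item the word $X$, which contains no token and is motionless;
\item the units, which are closed;
\item a suffix of the closed word that was read.
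\end{itemize}
By Proposition~\ref{strobe}, phase 3 reads exactly this word again. Its centre is stored as the original nice centre, so phase 3 is completed too. Phase 4 then releases on $(a,b]$ what phase 1 had read, and the word there resumes its undisturbed evolution. This proves the hypothesis for the next cycle.

\emph{Statistics during the sleep.} At time $t$, the place where a unit $u$ was released holds $F^{t-t_0}(\rd^{-1}(u))$, where $t_0$ is the residue of the exchanges. This is an injective function of $u$. It preserves charge, and it is the same for all the places.

So each $U_i$ has become a list of $|S|\ge2^{(h_*-o(1))L}$ distinct words of deviation $o(L)$. By Fact~\ref{count}, all but a proportion $o(1)$ of them have $\varphi$-average $\nu(\varphi)+o(1)$. The lists fill a proportion $1-o(1)$ of each regular block, and the regular blocks fill a proportion $1-o(1)$ of the territory.
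\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

Let $W_n(x)$ be the factor of $x$ that runs from the start of the last occurrence of $\fe_{n+1}$ before the coordinates of $\varphi$ to the first $(n+1)$-cut after them. Call it \emph{short} if its length is at most $3D_{n+1}$. This has probability $1-o(1/n)$.

A short $W_n$ is closed and has no root of level greater than $n$. In that case, let $Z_n(x)$ be the average of $\varphi$ at the origin over the orbit of $W_n(x)$. Otherwise put $Z_n(x)=0$. Let $z_n=\E Z_n$, with expectations taken under $\mu$.

\begin{claim}\label{rec}
We have $z_n-z_{n-1}=a_n\,(\nu(\varphi)-z_{n-1})+o(1/n)$.
\end{claim}

\begin{proof}
Let $G_p$ be the event that a root of level $n$ ends at $p$, is proper and guarded, has a good territory, and that no other root of level $n$ ends within distance $3R$ of $p$. By Fact~\ref{density} and quasi-independence, the probability that a root of level $n$ ends at $p$ while $G_p$ fails is $o(\lambda^{2\ell})$.

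Since $R\lambda^{2\ell}\le1/n$, each of the following events has probability $o(1/n)$:
\begin{itemize}
\item $W_{n-1}$ or $W_n$ is not short;
\item a root of level $n$ ends at some $p\in[-2R,L]$ and $G_p$ fails;
\item a root of level $n$ ends within distance $L$ of $0$ or of $-R$.
\end{itemize}
Outside these events, at most one root of level $n$ ends in $[-R,0)$. If there is none, or if it is not active, then no body crosses the left fence of $W_{n-1}$, by Proposition~\ref{confine}. In that case $Z_n=Z_{n-1}$. Hence
\[z_n-z_{n-1}=\sum_{p=-R}^{-1}\E\bigl[Z_n\mathbf 1_{G_p\cap\Act_p}\bigr]-\sum_{p=-R}^{-1}\E\bigl[Z_{n-1}\mathbf 1_{\Act_p}\bigr]+o(1/n).\]

By stationarity, the first sum equals $\E\bigl[\mathbf 1_{G_0\cap\Act_0}\sum_{q=1}^RZ_n\circ\sigma^q\bigr]$. On $G_0$, all positions $q$ of the territory give the same factor $W_n$, because $\fe_{n+1}$ is longer than the domain's extension $\rho_n$. The terms for which this factor is not short contribute $o(1/n)$ in total. When it is short, Proposition~\ref{life} applies to it. (A root ending further to the right cannot extend back into the domain, because of the breakers in the regular blocks.) So the first sum is $a_n\nu(\varphi)+o(1/n)$.

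In the second sum, $Z_{n-1}$ depends only on the coordinates in $[-4D,4D]$, and $\Act_p$ only on coordinates up to $p$. Apply quasi-independence for $p\le-L$, and discard the other terms. The sum is $a_nz_{n-1}+o(1/n)$.
\end{proof}

Claim~\ref{rec} and Proposition~\ref{active} give
\[|z_n-\nu(\varphi)|\le\Bigl(1-\frac1{Cn}\Bigr)|z_{n-1}-\nu(\varphi)|+o(1/n).\]
Since $\sum1/n$ diverges, $z_n\to\nu(\varphi)$.

\begin{claim}
Uniformly for $\ell_{n+1}^2\le T<\ell_{n+2}^2$, we have $\frac1T\sum_{t<T}\F^t\mu(\varphi)=z_n+o(1)$.
\end{claim}

\begin{proof}
The values of $\varphi$ up to time $T$ depend on $O(T)$ coordinates. With probability $1-o(1)$ these lie between two breakers at distance $O(T)$ from the origin. We may replace $x$ by $\cdots0101\cdots$ beyond these breakers.

By Fact~\ref{density}, the remaining word contains a root of level at least $n+2$ with probability $O(T\lambda^{2\ell_{n+2}})=o(1)$. The probability that $W_n$ is not short, or meets a domain of level $n+1$, is $O(1/n)$.

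Otherwise, Proposition~\ref{confine} shows that no body crosses the left fence of $W_n$. So the origin evolves as it does in $W_n$ alone. The period of $W_n$ divides $\ell_{n+1}\le\sqrt T$, and the average up to time $T$ is $Z_n+o(1)$.
\end{proof}

The two claims hold for every observable $\varphi$ with $|\varphi|\le 1$, and $F$ does not depend on $\varphi$. Hence $\V'(F,\mu)=\{\nu\}$. Since $\nu$ is ergodic, the convergence holds in density. This proves Theorem~\ref{main}. \qed

\section{Problems solved with this construction}\label{sec:pb}

\subsection{Characterisation of the reachable Gibbs measures}

\begin{corollary}\label{char}
Let $\mu$ be an efficiently computable Markov measure on $\az$. Let $\nu$ be any Markov measure on $\az$, with components $H_1,\dots,H_k$. The following are equivalent:
\begin{enumerate}
\item $\nu\in\V'(F,\mu)$ for some cellular automaton $F$ on $\az$;
\item $\F^t\mu\to\nu$ in density for some reversible cellular automaton $F$ on $\az$;
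\item $\mu(H_i)=\nu(H_i)$ for every $i$.
\end{enumerate}
Thus the Markov measures that can be reached from $\mu$ are exactly the equilibrium measures $\nu_{H,\mu}$, where $H$ ranges over the finite families of integer-valued observables.
\end{corollary}

\begin{proof}
Clearly (2) implies (1), and Proposition~\ref{obs} shows that (1) implies (3).

Assume (3). The measure $\nu$ is the unique maximiser of $h(\pi)+\pi(\psi_\nu)$. Also, $\pi(\psi_\nu)$ is constant on the set of measures $\pi$ with $\pi(H)=\mu(H)$, and this set contains $\nu$. Hence $\nu=\nu_{H,\mu}$, and Theorem~\ref{main} gives (2).
\end{proof}

The inequality $h(\nu)\ge h(\mu)$, which surjectivity requires, is a consequence of (3). For Gibbs limits, the second law of thermodynamics adds no constraint to the conservation laws.

\begin{example}
Let $\mu$ be an efficiently computable Markov measure.
\begin{itemize}
\item On $\{0,1\}$, a number-conserving reversible automaton drives $\mu$ to the Bernoulli measure with the same density. The only other non-degenerate Bernoulli measure that can be reached is the uniform one.
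\item Let $H$ consist of the energy and the magnetisation of the Ising chain. A reversible automaton conserving both drives $\mu$ to the Ising measure whose temperature and field match them.
\item If $\nu$ has rational transition probabilities, it can be reached if and only if, for every prime $q$, the $q$-adic valuation of $\nu(x_0\mid x_{-r}\dots x_{-1})$ has the same mean under $\mu$ and under $\nu$. For instance, the Bernoulli measure $(\frac12,\frac14,\frac14)$ can be reached exactly when $\mu$ gives probability $\frac12$ to the first letter.
\end{itemize}
\end{example}

\subsection{What remains}

Our machines undo their work periodically, which is why some times have to be left out. Their range is tuned to $\lambda$, which is the only place where computability has to be efficient. The room for their memory comes from the gap $h_*-h(\mu)$.

\begin{open}
Can the convergence in Theorem~\ref{main} be obtained along all times?
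\end{open}

\begin{open}
Given $H$, is there a single reversible automaton that drives every Markov measure $\mu$ to $\nu_{H,\mu}$?
\end{open}

\begin{open}
Which measures with full support, other than Markov measures, are limits of a Markov measure?
\end{open}

\end{document}
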